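# Fragmentation of a Trapped Spinor Bose-Einstein Condensate from the Exact Many-Body Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Goldstone magnons fragment a polar spin-1 condensate, starting from the Schrödinger equation of a trapped dilute gas in the Gross-Pitaevskii limit. Neither the Bogoliubov nor the single-mode approximation is made. At bounded excitation energy, all reduced density matrices follow a quantum rotor up to an error of order $N^{-1/2}+|t|/N$. This determines the whole fragmentation process, which takes a time of order $\sqrt N$, for any fixed state of the initially excited atoms. The moment of inertia is set by the spin susceptibility of the cloud. In a harmonic trap, fragmentation is therefore strictly slower than the single-mode estimate.

## I. Introduction

A finite system does not keep a continuous symmetry broken forever. The conserved charge fluctuates, and the order parameter conjugate to it spreads [1,2]. In the polar Bose-Einstein condensate (BEC) of antiferromagnetic spin-1 atoms [3], the order parameter is a director. Its spreading gives the one-body density matrix several macroscopic eigenvalues, so the condensate fragments.

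Kawaguchi [4] identified the onset of this process as an instability of the Goldstone magnons. In number-conserving Bogoliubov theory, a zero mode seeded with $N_{\rm ex}$ incoherent atoms gains $(2N_{\rm ex}+1)(c_1nt/\hbar)^2$ atoms, where $c_1n$ is the spin interaction energy. That theory neglects interactions among excitations and requires small depletion. It thus stops before fragmentation has occurred.

The later stage is understood in the single-mode approximation (SMA), where the Hamiltonian is that of a rotor [5–7]. Evrard, Qu, Dalibard, and Gerbier expressed the relaxation through the Dawson function, observed it in a tight trap, and studied seeding [8]. Spatial modes have been included in approximate treatments [9]. Rigorous work derives the Gross-Pitaevskii (GP) equation for scalar [10,11] and spin-1 [12] gases. These derivations concern fixed times or have error bounds that grow at least exponentially, so they do not reach $t\sim\sqrt N$.

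Here we follow the exact dynamics for all $|t|\ll N$. We keep every spatial mode and the short-range correlations, and we do not assume a weak spin interaction. Theorem 1 reduces the gas to a rotor and identifies its moment of inertia. Theorem 2 shows that the gas becomes a mixture of polar condensates with an explicit distribution of directors. To our knowledge, this is the first proof of this fragmentation dynamics beyond the SMA. It recovers the $t^2$ law of Ref. [4] in a uniform system and corrects its coefficient in a trap.

Our energy estimate is a spinor counterpart of the optimal condensation bounds for scalar bosons [13,14]. Its proof combines completion of squares, in the spirit of Refs. [14,15], with the finite-dimensional de Finetti theorem [16]. The dynamical step constructs an almost conserved quantity, so that errors accumulate only linearly in time.

Section II defines the model. Section III proves the energy bound and the equation of motion. Section IV derives the fragmentation dynamics and discusses seeds and traps. Section V summarizes the results and their limits.

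## II. Trapped Spin-1 Polar BEC

We set $\hbar=1$ and the atomic mass to $1/2$. The one-body space is $\mathfrak h=L^2(\Omega;\mathbb C^3)$. Either $\Omega=\mathbb R^3$ with a harmonic trap $U$, possibly anisotropic, or $\Omega$ is the unit three-dimensional torus with $U=0$. At zero quadratic Zeeman energy, the Hamiltonian of $N$ bosons is

$$
H=\sum_j[-\Delta_j+U(x_j)]+\hat V,\qquad \hat V=\sum_{i<j}V_{ij},\qquad V(x)=N^2\sum_{S=0}^2V_S(Nx)\mathcal P_S. \tag{1}
$$

Here $\mathcal P_S$ projects a pair onto total spin $S$. Each $V_S\ge0$ is bounded, radial, and compactly supported.

The scattering solution obeys $2\Delta f_S=V_Sf_S$, with $f_S=1-\mathfrak a_S/|x|$ at large $|x|$ and $\int V_Sf_S=8\pi\mathfrak a_S$. We assume $\mathfrak a_2>\mathfrak a_0$. On the symmetric spin space ${\rm Sym}^2\mathbb C^3$, define

$$
G=8\pi(\mathfrak a_0\mathcal P_0+\mathfrak a_2\mathcal P_2)=c_0+c_1\sum_aF_a\otimes F_a ,
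$$

where $c_0=8\pi(\mathfrak a_0+2\mathfrak a_2)/3$ and $c_1=8\pi(\mathfrak a_2-\mathfrak a_0)/3>0$. We use the Cartesian basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$, in which $(F_a)_{bc}=-i\epsilon_{abc}$ and $\mathbf e_3$ is the $m_F=0$ state.

Let $\phi>0$ be the normalized minimizer of $\int(|\nabla\phi|^2+U\phi^2+\frac{c_0}2\phi^4)$, with minimum $\varepsilon_0$ and chemical potential $\mu$ [17]. The operator $h=-\Delta+U+c_0\phi^2-\mu\ge0$ has discrete spectrum, and its spatial kernel is spanned by $\phi$. We have

$$
H-N\varepsilon_0=H'+\frac{c_0N}2\int\phi^4,\qquad H'=d\Gamma(h-c_0\phi^2)+\hat V, \tag{2}
$$

where $d\Gamma(A)=\sum_jA_j$. The total spin $\mathbf S=d\Gamma(\mathbf F)$ commutes with $H$. We shall compare $H$ with

$$
H_{\rm rot}=\frac{\kappa}{2N}\mathbf S^2,\qquad \frac1\kappa=2\langle\phi,L^{-1}\phi\rangle,\qquad L=h+2c_1\phi^2>0. \tag{3}
$$

The number $1/\kappa$ is the transverse spin susceptibility of the polar state in GP theory.

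Below, "smooth" means Schwartz on $\mathbb R^3$ and $C^\infty$ on the torus. Both $\phi$ and $L^{-1}\phi$ are smooth by elliptic regularity. Constants do not depend on $N$, which is taken sufficiently large.

Let $p=|\phi\rangle\langle\phi|\otimes1$ and $\bar p=1-p$. Put $\mathcal N=d\Gamma(\bar p)$ and $\mathbf S_0=d\Gamma(p\mathbf F)$, so that $(\mathbf S-\mathbf S_0)^2\le\mathcal N(\mathcal N+1)$. We split the field operator as $a_x=\phi(x)\alpha+\bar a_x$, with $\alpha_i=a(\phi\mathbf e_i)$. Spin indices are suppressed and are summed together with positions.

For $u\in\mathfrak h$ we write

$$
u=\phi z+v,\qquad v=\bar pu,\qquad \mathbf m=z^*\mathbf Fz,\qquad d(u)^2=\|v\|^2+|\mathbf m|^2 .
$$

The polar states form the manifold $\mathcal M$ of vectors $\phi\mathbf n$ times a phase, with $\mathbf n$ a real unit vector. For $\|u\|=1$,

$$
{\rm dist}(u,\mathcal M)\le Cd(u). \tag{4}
$$

Indeed, choose the phase so that ${\rm Re}\,z\perp{\rm Im}\,z$ and $|{\rm Im}\,z|\le|{\rm Re}\,z|$. Then $|\mathbf m|=2|{\rm Re}\,z||{\rm Im}\,z|$ and $|z|^2=1-\|v\|^2$, which give (4).

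## III. Number-Conserving Estimates

### A. Operators on finitely many modes

Let $Y(u)$ be a phase-invariant polynomial in finitely many amplitudes $\langle g,u\rangle$ and their conjugates. Define $\hat Y$ by substituting $a(g)/\sqrt N$ for $\langle g,u\rangle$, normal ordering, and multiplying by $N$.

**Lemma 1.** *If $Y\ge0$ on the unit sphere of $\mathfrak h$, then $\hat Y\ge-C$. If $Y$ is real and $|Y|\le Cd^2$ there, then $\pm\hat Y\le C'(\mathcal N+\mathbf S_0^2/N+1)$.*

*Proof.* We use the following theorem [16]. For any state of $N$ bosons in $D$ modes, there is a probability measure on unit vectors such that each normalized $r$-body density matrix lies within $C_{r,D}/N$, in trace norm, of the average of $|u^{\otimes r}\rangle\langle u^{\otimes r}|$.

Restrict a given state to the modes appearing in $Y$, and put the missing atoms into one additional mode. This preserves $\langle\hat Y\rangle$. Hence $\langle\hat Y\rangle/N$ is an average of $Y$ up to $O(1/N)$, which proves the first claim.

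For the second, apply the first to $Cd^2\pm Y$. On the sphere $d^2=1-|z|^2+|\mathbf m|^2$, whose operator is $\mathcal N+\mathbf S_0^2/N+O(1)$. ∎

### B. Pair correlations

For an $N$-body vector $\psi$, put $\Psi(x,y)=a_xa_y\psi$ and $\Psi_0=p_1p_2\Psi$. Then $\|\Psi\|\le N\|\psi\|$ and $\|\Psi-\Psi_0\|^2\le2N\langle\mathcal N\rangle$.

For symmetric $T\in\mathfrak h^{\otimes2}$, let $b(T)=\iint\overline{T(x,y)}a_xa_y$ and $T_x=T(x,\cdot)$. Let $\|T\|_{\rm op}$ be the norm of the operator with kernel $T$. Applying Cauchy-Schwarz to $\int\langle a^*(T_x)\chi,a_x\psi\rangle dx$ gives

$$
\begin{aligned}
\|b(T)\psi\|^2&\le N\big(N\|T\|_{\rm op}^2+\|T\|^2\big)\|\psi\|^2,\\
|\langle\chi,b(\bar p_1\bar p_2T)\psi\rangle|&\le\|T\|\,\|(\mathcal N+1)^{1/2}\chi\|\,\|\mathcal N^{1/2}\psi\|.
\end{aligned} \tag{5}
$$

The potential $V$ has range $O(1/N)$ and $L^1$ norm $O(1/N)$. Thus, for any vector-valued $\Xi$,

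$$
\|V^{1/2}\Xi\|^2\le\frac CN\int\sup_{x:\,|x-y|\le C/N}\|\Xi(x,y)\|^2dy. \tag{6}
$$

Fix a smooth radial cutoff $\lambda$, equal to 1 for $|x|\le1/2$ and to 0 for $|x|\ge1$. For a small $\ell$ independent of $N$, set

$$
\omega(x)=\lambda(x/\ell)\sum_{S=0,2}[1-f_S(Nx)]\mathcal P_S,\qquad f=1-\omega .
$$

Then $N|\omega|\le C/|x|$ and $N|\nabla\omega|\le C/|x|^2$. On ${\rm Sym}^2\mathbb C^3$ the scattering equation gives

$$
N(2\Delta\omega+Vf)=G\delta_\ell,\qquad \int NVf=G. \tag{7}
$$

Here $\delta_\ell=\Delta[(\lambda(x/\ell)-1)/4\pi|x|]=\ell^{-3}\delta_1(x/\ell)$ is smooth, supported in $|x|\le\ell$, and has integral 1. Against smooth functions, $NVf$ acts as $G\delta+O(1/N)$.

A *profile* is a smooth function $w:\Omega\to{\rm Sym}^2\mathbb C^3$. In two-body expressions it is evaluated at $(x+y)/2$, while $\omega,V,\delta_\ell,\delta$ are evaluated at $x-y$. Define

$$
k=-\bar p_1\bar p_2N\omega w,\qquad \eta=k+N\omega w,\qquad w^\sharp=(p_1+p_2-p_1p_2)\,\delta w .
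$$

The function $w^\sharp$ is a finite sum of products of smooth functions. The function $\eta=(p_1+p_2-p_1p_2)N\omega w$ is bounded and rapidly decreasing, uniformly in $N$. The bounds on $\omega$ and the Schur test yield

$$
\|k\|\le C\ell^{1/2},\qquad \sup_x\|k_x\|\le C,\qquad \|h_1^{1/2}k\|_{\rm op}\le C\ell. \tag{8}
$$

Since $hp=0$, Eq. (7) in center-of-mass coordinates gives, with errors in $L^2$,

$$
T:=(h_1+h_2)k+NVfw=(Gw)^\sharp+\bar p_1\bar p_2\big[\delta_\ell Gw+O(\ell^{1/2})\big]+O(N^{-1}). \tag{9}
$$

Now take finitely many profiles $w_n$, arbitrary $(N-2)$-body vectors $\chi_n$, and $h_K=\min(h,K)$ with $K\ge0$. Consider the squares

$$
\mathcal K=\int\Big\|(h-h_K)_x^{1/2}\Big[a_x\psi-\sum_na^*(k_{n,x})\chi_n\Big]\Big\|^2dx,\qquad
\mathcal V=\frac12\Big\|V^{1/2}\Big[\Psi-Nf\sum_nw_n\chi_n\Big]\Big\|^2 .
$$

With $T_n'=T_n-(h_{K,1}+h_{K,2})k_n$, expanding them gives

$$
\begin{aligned}
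\langle\psi,[d\Gamma(h-h_K)+\hat V]\psi\rangle={}&\mathcal K+\mathcal V+{\rm Re}\sum_n\langle\chi_n,b(T_n')\psi\rangle\\
&-\frac N2\sum_{n,n'}\langle w_n,Gw_{n'}\rangle\langle\chi_n,\chi_{n'}\rangle+\mathcal R,
\end{aligned} \tag{10}
$$

where $|\mathcal R|\le\sum_n\langle\chi_n,(C\ell^2\mathcal N+C_{K,\ell})\chi_n\rangle$.

To check the remainder, normal order the part of $\mathcal K$ quadratic in $\chi$. The normal-ordered term is bounded by $C\ell^2\sum_n\langle\chi_n,\mathcal N\chi_n\rangle$, by (8). The contraction combines with the quadratic part of $\mathcal V$. Because $Nfw-k=Nw-\eta$, the resulting coefficient of $\frac12\langle\chi_n,\chi_{n'}\rangle$ is

$$
\langle k_n,T'_{n'}\rangle+\langle Nw_n-\eta_n,NVfw_{n'}\rangle=N\langle w_n,Gw_{n'}\rangle+O_{K,\ell}(1).
$$

### C. Energy bound

**Proposition 1.** *There is $C_0$ such that $\mathcal H=H-N\varepsilon_0+C_0\ge1$ and*

$$
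\langle\psi,(\mathcal N+\mathbf S^2/N)\psi\rangle+\|V^{1/2}(\Psi-f\Psi_0)\|^2\le C\|\psi\|_{\mathcal H}^2,\qquad \|\psi\|_{\mathcal H}^2=\langle\psi,\mathcal H\psi\rangle. \tag{11}
$$

*Proof.* We choose the profiles first, then $K$, and finally $\ell$.

*Step 1: profiles.* Let $\Pi$ be a finite-rank projection on $L^2(\Omega)$ with smooth range containing $\phi^2$. Choose an orthonormal basis $w_n$ of ${\rm ran}\,\Pi\otimes{\rm Sym}^2\mathbb C^3$ with $Gw_n=g_nw_n$. Write $u^2(x)=u(x)\otimes u(x)$, and define the continuous polynomial

$$
I(u)=\frac12\sum_ng_n|\langle w_n,u^2\rangle|^2-c_0\int\phi^2|u|^2+\frac{c_0}2\int\phi^4 .
$$

For $u\in L^2\cap L^4$,

$$
I(u)=\frac{c_0}2\big\||u|^2-\phi^2\big\|^2+\frac{c_1}2\|u^*\mathbf Fu\|^2-\frac12\|G^{1/2}(1-\Pi)u^2\|^2. \tag{12}
$$

We claim that, for suitable $\Pi$ and $c>0$,

$$
\langle u,hu\rangle+I(u)\ge c\,d(u)^2\qquad(\|u\|\le1). \tag{13}
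$$

If $\langle u,hu\rangle\ge c_0\|\phi\|_\infty^2+1$, this follows from $I\ge-c_0\|\phi\|_\infty^2$ and $d\le1$.

Otherwise, use $(1-\Pi)u^2=(1-\Pi)(v\otimes u+\phi z\otimes v)$. The form domain of $h$ embeds compactly in $L^4$, and $h$ has a gap on ${\rm ran}\,\bar p$. Hence the functions $(v\otimes u+\phi z\otimes v)/\langle v,hv\rangle^{1/2}$ lie in a fixed compact subset of $L^2$. For large $\Pi$, the negative term in (12) is therefore at most $\frac12\langle v,hv\rangle$ in modulus. Since $\int\phi^2u^*\mathbf Fu=\mathbf m\int\phi^4+O(\|v\|)$, Eq. (13) follows.

*Step 2: finitely many modes.* Let $P=1(h<K)$, $\bar P=1-P$, and $\|u\|=1$. The gradient of $I$ is Lipschitz on the unit ball, and it vanishes on $\mathcal M$ by (12). Equation (4) then gives $|I(u)-I(Pu)|\le Cd(u)\|\bar Pu\|$. Applying (13) to $Pu$, we find

$$
\langle u,h_Ku\rangle+I(u)\ge\frac c2d(u)^2+(K-C)\|\bar Pu\|^2,
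$$

with $C$ independent of $K$.

Let $\Phi_n$ be $w_n^\sharp$ plus a symmetric finite sum of products in $(\bar p\mathfrak h)^{\otimes2}$ that lies within $\ell^{1/2}$ of $\bar p_1\bar p_2\delta_\ell w_n$ in $L^2$. Then $\|\Phi_n\|_{\rm op}\le C$ uniformly in $\ell$. The operators with kernels $(\delta_\ell-\delta)w_n$ are uniformly bounded and tend strongly to zero as $\ell\to0$. At fixed $K$ this gives

$$
|\langle\Phi_n,u\otimes u\rangle-\langle w_n,u^2\rangle|\le o(1)\|v\|^2+C\|\bar Pu\|^2 ,
$$

again with $C$ independent of $K$.

Also put $\rho=\phi^2-\bar P\phi^2\bar P+\|\phi\|_\infty^2\bar P$, so that $0\le\rho-\phi^2\le C\bar P$. For $K$ large and then $\ell$ small,

$$
\langle u,(h_K-c_0\rho)u\rangle+\frac12\sum_ng_n|\langle\Phi_n,u\otimes u\rangle|^2+\frac{c_0}2\int\phi^4\ge\frac c4d(u)^2 .
$$

Both $h_K$ and $\rho$ are constants plus finite-rank operators. Lemma 1 therefore yields

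$$
d\Gamma(h_K-c_0\phi^2)+\sum_n\frac{g_n}{2N}b(\Phi_n)^*b(\Phi_n)+\frac{c_0N}2\int\phi^4\ge\frac c4\Big(\mathcal N+\frac{\mathbf S_0^2}N\Big)-C_{K,\ell}. \tag{14}
$$

*Step 3: the many-body bound.* Take $\|\psi\|=1$ and $\chi_n=b(\Phi_n)\psi/N$ in (10). Apply (5) to $\psi$ and to $\bar a_x\psi$. For $N$ large depending on $\ell$, this gives $\|\chi_n\|\le C$ and $\langle\chi_n,\mathcal N\chi_n\rangle\le C\langle\mathcal N\rangle$, with $C$ independent of $\ell$.

By (9) and (5), replacing $T_n'$ by $g_n\Phi_n$ costs at most $C_K\ell^{1/2}\langle\mathcal N\rangle+C_K$. Combining (2), (10), and (14), and fixing $\ell$ small enough, we obtain

$$
\langle H\rangle-N\varepsilon_0\ge\mathcal V+\frac c8\langle\mathcal N+\mathbf S_0^2/N\rangle-C .
$$

Finally, $N\chi_n=\langle\Phi_n,\Psi_0\rangle+\langle\Phi_n,\Psi-\Psi_0\rangle$, with inner products in the two explicit variables. Since $\Pi\phi^2=\phi^2$, the sum $\sum_nw_n\langle\Phi_n,\Psi_0\rangle$ is $\Psi_0$ with both arguments at the midpoint. Equation (6) now gives $\|V^{1/2}(\Psi-f\Psi_0)\|^2\le C(\mathcal V+\langle\mathcal N\rangle+1)$. ∎

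### D. Equation of motion

For smooth $g\in\mathfrak h$, and for the kernel $k$ of a profile, define $J(g)$ and $\mathcal J(k)$ on Fock space by

$$
[a(g),H']=a(hg)+J(g),\qquad [b(k),H']=b\big((h_1+h_2+V)k\big)+2\mathcal J(k).
$$

By the commutation relations, both $\langle\chi,J(g)\psi\rangle$ and $\langle\chi,\mathcal J(k)\psi\rangle$ have the form

$$
\langle\Lambda_xa_y\chi,V\Psi\rangle-c_0\int\phi^2\langle\Lambda_x\chi,a_x\psi\rangle dx, \tag{15}
$$

with $\Lambda_x=g(x)$ and $\Lambda_x=a^*(k_x)$, respectively. The first inner product includes integration over $x$ and $y$.

**Lemma 2.** *We have*

$$
\|J(g)\psi\|\le C\|\psi\|_{\mathcal H},\qquad |\langle\chi,\mathcal J(k)\psi\rangle|\le C\|(\mathcal N+1)^{1/2}\chi\|\,\|\psi\|_{\mathcal H}.
$$

*Proof.* Let $\|\chi\|_*$ denote $\|\chi\|$ in the first case and $\|(\mathcal N+1)^{1/2}\chi\|$ in the second. Each of the following changes to (15) costs at most $C\|\chi\|_*\|\psi\|_{\mathcal H}$.

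1. Replace $\Psi$ by $f\Psi_0$. This is allowed by (11), since (6) gives $\|V^{1/2}\Lambda_xa_y\chi\|\le C\|\chi\|_*$.

2. Drop $\bar a_y$ from $a_y\chi$. For $\Lambda_x=g(x)$, the dropped term is a finite sum of terms $\langle\chi,a^*(g')\alpha_i\alpha_{i'}\psi\rangle$ with $g'\in\bar p\mathfrak h$ and $\|g'\|\le C/N$. For $\Lambda_x=a^*(k_x)$, it is bounded by
$$
\iint|Vf|\,\phi(x)\phi(y)\,\|\bar a_y\chi\|\,\|a(k_x)\,\alpha\otimes\alpha\,\psi\|\le C\|\mathcal N^{1/2}\chi\|\|\mathcal N^{1/2}\psi\|.
$$

3. Drop $\bar a_x$ from the second term of (15), using Cauchy-Schwarz.

4. Replace $Vf$ by $G\delta/N$ in the $y$ integral. The error carries a factor $N^{-2}$, while the three operators $\alpha$ contribute $N^{3/2}$.

What remains is

$$
\frac1N\int\phi^3\big\langle\Lambda_x\chi,\,[-c_0(\mathcal N+1)+c_1\mathbf S_0\cdot\mathbf F]\,\alpha\psi\big\rangle dx .
$$

The vector on the right has norm at most $CN\|\psi\|_{\mathcal H}$, by (11). ∎

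Let $A$ be self-adjoint and of finite rank, with smooth range. Since $hg\in\bar p\mathfrak h$ for every smooth $g$, Lemma 2 implies

$$
|\langle\psi',[H,d\Gamma(A)]\psi\rangle|\le C\sqrt N\,\|\psi'\|_{\mathcal H}\|\psi\|_{\mathcal H}. \tag{16}
$$

We need this commutator up to order one. Let $\Theta_E=1(\mathcal H\le E)$. Write $X\approx X'$ if $\|\Theta_E(X-X')\Theta_E\|\le C_E$ for every $E$. Let $j(u)$ be the part of the GP force

$$
[c_0(|u|^2-\phi^2)+c_1(u^*\mathbf Fu)\cdot\mathbf F]u
$$

that has degree at most one in $v$ and its conjugate.

**Proposition 2.** *For such $A$, we have $i[H,d\Gamma(A)]\approx\hat Y_A$, where*

$$
Y_A(u)=2\,{\rm Im}\big[\langle hA\phi z,v\rangle+\langle A\phi z,j(u)\rangle\big].
$$

*Proof.* Let $\psi,\psi'\in{\rm ran}\,\Theta_E$ be normalized. Put $\beta=\alpha_i\alpha_{i'}$ and $\chi=\beta\psi'/N$. We first show that, for any profile $w$,

$$
\langle w\,\beta\psi',V\Psi\rangle=\langle\chi,b((Gw)^\sharp)\psi\rangle+O(1). \tag{17}
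$$

By (5), $X=N^{-1}\beta^*b(k)\approx0$. Since $\|\mathcal H\Theta_E\|\le E$, we also have

$$
[X,H]=N^{-1}\beta^*[b(k),H']-N^{-1}[\beta,H']^*b(k)\approx0 . \tag{18}
$$

Here

$$
[\beta,H']=\alpha_iJ(\phi\mathbf e_{i'})+\alpha_{i'}J(\phi\mathbf e_i)-b\big(V(\phi\mathbf e_i\otimes\phi\mathbf e_{i'})\big).
$$

Equations (6) and (11) give $\|V^{1/2}\Psi\|=O(\sqrt N)$, and likewise for $\psi'$. With Lemma 2, this shows $\|[\beta,H']\psi'\|=O(\sqrt N)$. Also $\|b(k)\psi\|=O(\sqrt N)$ by (5). The second term in (18) is thus $O(1)$.

The contribution of $\mathcal J(k)$ to the first term is $O(1)$ by Lemma 2. Therefore

$$
\langle\chi,b((h_1+h_2+V)k)\psi\rangle=O(1).
$$

Now $(h_1+h_2+V)k=T-NVw+V\eta$. The term $V\eta$ contributes at most $\|V^{1/2}\eta\|\|V^{1/2}\Psi\|=O(1)$. Equations (9) and (5) allow us to replace $T$ by $(Gw)^\sharp$. This proves (17).

Next, evaluate $\langle\alpha_i\psi',J(g)\psi\rangle$ from (15), splitting $a_y=\phi(y)\alpha+\bar a_y$.

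In the part containing $\phi(y)\alpha$, move both arguments of $g(x)\phi(y)$ to the midpoint. By (6), this costs $O(N^{-3/2}\cdot N\cdot N^{1/2})=O(1)$. Only the spin-symmetric part then contributes, so (17) applies.

In the part containing $\bar a_y$, Eq. (6) gives $\|V^{1/2}g(x)\bar a_y\alpha_i\psi'\|=O(1)$. We may thus replace $\Psi$ by $f\Psi_0$, and then $Vf$ by $G\delta/N$ in the $x$ integral, at a cost $O(1)$.

Together these parts give exactly the terms of the contact force with at most one factor $\bar a$ or $\bar a^*$. Hence $\alpha_i^*J(g)\approx\hat Y$ for $Y=\bar z_i\langle g,j(u)\rangle$. For $g'\in\bar p\mathfrak h$, Lemma 2 gives $a^*(g')[a(g),H']\approx0$.

Finally, write $A=\sum|g'\rangle\langle g|$. Then $i[H,d\Gamma(A)]=2\,{\rm Im}\sum a^*(g')[a(g),H']$, and the claim follows. ∎

### E. Variational wave function and initial states

Let $u_0=\phi\mathbf e_3$, and let $\mathcal F$ be the Fock space over $u_0^\perp$. Following Ref. [18], a normalized $\xi=(\xi_n)\in\mathcal F$ describes the excited atoms of the state

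$$
\psi_N[\xi]=\sum_{n\le N}\frac{a^*(u_0)^{N-n}}{\sqrt{(N-n)!}}\,\xi_n , \tag{19}
$$

whose norm tends to 1. The vacuum gives the mean-field state $u_0^{\otimes N}$ of Ref. [4]. These states lack short-range correlations, but almost all of their spectral weight lies at bounded excitation energy.

**Proposition 3.** *For every $\xi\in\mathcal F$,*

$$
\lim_{E\to\infty}\limsup_{N\to\infty}\|(1-\Theta_E)\psi_N[\xi]\|=0 .
$$

*Proof.* For $w=u_0^2$ and arbitrarily small $\ell$, take the pair state

$$
\psi=\exp\big[b(k)^*\alpha_3^2/2N\big]u_0^{\otimes N},\qquad \chi=\alpha_3^2\psi/N .
$$

The $n$th term of the series has $\mathcal N=2n$ and norm at most $\|k\|^n$. Thus $\|\psi-u_0^{\otimes N}\|\le C\ell^{1/2}$, and all moments of $\mathcal N$ are bounded.

Use (10) with this single profile and $K=0$. Since $\bar a_x\psi=a^*(k_x)\chi$, we have $\mathcal K=0$. Furthermore,

$$
\Psi-Nfw\chi=[N(u_0\otimes u_0-w)+\eta]\chi+[u_0(x)\bar a_y+u_0(y)\bar a_x]\alpha_3\psi+N^{-1}a^*(k_x)a^*(k_y)\alpha_3^2\chi ,
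$$

so $\mathcal V=O(1)$ by (6).

Terms that change $\mathcal N$ by one have zero expectation, by parity. Up to $O_\ell(1)$, each of $\langle\chi,b(T)\psi\rangle$, $N\langle w,Gw\rangle\|\chi\|^2$, and $c_0\langle\psi,d\Gamma(\phi^2)\psi\rangle$ therefore equals $Nc_0\|\psi\|^2\int\phi^4$. The terms of order $N$ cancel in (2), and $\|\psi\|_{\mathcal H}\le C_\ell$.

For smooth $g\perp u_0$, let $iA=|g\rangle\langle u_0|-|u_0\rangle\langle g|$. By (16) and Grönwall's inequality, $e^{i\,d\Gamma(A)/\sqrt N}\psi$ also has bounded $\mathcal H$ norm. Hence

$$
\big\|(1-\Theta_E)(e^{iA/\sqrt N}u_0)^{\otimes N}\big\|\le C\ell^{1/2}+C_{\ell,g}E^{-1/2}.
$$

By the binomial expansion, this product state is $\psi_N[\xi]+o(1)$, where $\xi$ is the coherent state of $g$. Letting $E\to\infty$ and then $\ell\to0$ proves the claim for these $\xi$. They span a dense subspace, and $\xi\mapsto\psi_N[\xi]$ is a linear contraction. ∎

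## IV. Growth and Saturation of Goldstone Magnons

### A. Reduction to a rotor

Let $\gamma^{(r)}[\psi]$ be the $r$-body density matrix of $\psi$, normalized to unit trace.

**Theorem 1.** *For every $E$ and $r$ there is a constant $C$ such that, for all large $N$, all normalized $\psi\in{\rm ran}\,\Theta_E$, and all $t$,*

$$
\big\|\gamma^{(r)}[e^{-iHt}\psi]-\gamma^{(r)}[e^{-iH_{\rm rot}t}\psi]\big\|_1\le C\Big(\frac1{\sqrt N}+\frac{|t|}N\Big). \tag{20}
$$

*Proof.* The director precesses about a weighted average of the spin density. We show that this average is $\kappa\mathbf S/N$ plus a time derivative.

Put $\boldsymbol\sigma=\phi\mathbf m+2\,{\rm Re}(z^*\mathbf Fv)$, so that $\langle\phi,\boldsymbol\sigma\rangle=\mathbf m$. On the unit sphere, with an error in $L^2$,

$$
j(u)=\phi^2[2c_0\,{\rm Re}(z^*v)+c_1\boldsymbol\sigma\cdot\mathbf F]z+O(d^2).
$$

For a Hermitian $3\times3$ matrix $M$, it follows that

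$$
Y_{pM}=c_1\langle\phi^3,\boldsymbol\sigma\rangle\cdot z^*i[\mathbf F,M]z+O(d^2). \tag{21}
$$

Define $\zeta=\phi/2-\kappa L^{-1}\phi$. Since $L\phi=2c_1\phi^3$, we have $c_1\phi^3=\kappa\phi+L\zeta$. The value (3) of $\kappa$ is the one that makes $\zeta\perp\phi$.

For $A_a=i(|\phi\rangle\langle\zeta|-|\zeta\rangle\langle\phi|)F_a$, we then have $A_a\phi z=-i\zeta F_az$, and

$$
Y_{A_a}=\langle h\zeta,\sigma_a\rangle+2c_1\sum_b\langle\phi^2\zeta,\sigma_b\rangle\,{\rm Re}(z^*F_aF_bz)+O(d^2).
$$

By (4), $z=\mathbf n+O(d)$ up to a phase. Thus ${\rm Re}(z^*F_aF_bz)=\delta_{ab}-n_an_b+O(d)$. Moreover $\mathbf n\cdot\boldsymbol\sigma=O(d^2)$, because $(\mathbf n\cdot\mathbf F)\mathbf n=0$. Therefore

$$
Y_{A_a}=\langle L\zeta,\sigma_a\rangle+O(d^2). \tag{22}
$$

Let $Q_M=d\Gamma(pM)$, $\mathbf Z=Q_{i[\mathbf F,M]}/N$, and $\mathbf B=d\Gamma(\mathbf A)$. Let $\mathbf R$ be the operator of the polynomial $\langle L\zeta,\boldsymbol\sigma\rangle$. Lemma 1 and Propositions 1 and 2 turn (21) and (22) into

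$$
i[H,Q_M]\approx\mathbf Z\cdot(\kappa\mathbf S_0+\mathbf R),\qquad i[H,\mathbf B]\approx\mathbf R .
$$

Also $i[H_{\rm rot},Q_M]=\frac\kappa2(\mathbf S\cdot\mathbf Z+\mathbf Z\cdot\mathbf S)\approx\kappa\mathbf Z\cdot\mathbf S_0$. With $W=H-H_{\rm rot}$, we get

$$
i[W,Q_M]\approx\mathbf Z\cdot\mathbf R. \tag{23}
$$

Write $\Theta=\Theta_E$ and $\Theta'=\Theta_{2E}$. By (11), the operators $\mathbf R\Theta$, $\mathbf B\Theta$, and $\mathbf S\Theta$ have norms $O(\sqrt N)$. For any $Z=Q_{M'}/N$, the operator $X=(1-\Theta')Z\Theta$ obeys

$$
X=\mathcal H^{-1}X\mathcal H+\mathcal H^{-1}(1-\Theta')[H,Z]\Theta .
$$

The first term has norm at most $\|X\|/2$. Hence (16) gives

$$
\|(1-\Theta')Z\Theta\|\le CN^{-1/2}. \tag{24}
$$

Now set $X_M=\sum_a\Theta Z_a\Theta'B_a\Theta$, which has norm $O(\sqrt N)$. We use in turn (24), the relation $\mathbf R\approx i[H,\mathbf B]$, and (16):

$$
\Theta\,\mathbf Z\cdot\mathbf R\,\Theta=\sum_a\Theta Z_a\Theta'\,i[H,B_a]\Theta+O(1)=i[H,X_M]+O(1).
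$$

Rotational covariance gives $i[S_a,X_M]=X_{i[F_a,M]}$. Thus $\|[H_{\rm rot},X_M]\|\le CN^{-1}\sqrt N\sqrt N=C$. Together with (23), this yields the almost conservation law

$$
\big\|[W,\Theta Q_M\Theta-X_M]\big\|\le C. \tag{25}
$$

For $Z=Q_M/N$, put $Z(t)=e^{iWt}Ze^{-iWt}$. Integrating (25) gives

$$
\|\Theta(Z(t)-Z)\Theta\|\le C(N^{-1/2}+|t|/N).
$$

Since $W$ commutes with $H$, the bound (24) holds for $Z(t)$ as well. Inserting $\Theta_{2E},\Theta_{4E},\dots$ between factors therefore extends the last estimate to products of $r$ such operators.

Expectations of these products determine $p^{\otimes r}\gamma^{(r)}p^{\otimes r}$ up to $O(1/N)$. On ${\rm ran}\,\Theta$, the rest of $\gamma^{(r)}$ has trace norm at most $2(r\langle\mathcal N\rangle/N)^{1/2}=O(N^{-1/2})$. Since $e^{-iHt}=e^{-iWt}e^{-iH_{\rm rot}t}$ and both factors preserve ${\rm ran}\,\Theta$, Eq. (20) follows. ∎

### B. The fragmented state

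The Goldstone magnons occupy the orthonormal modes $F_1u_0$ and $F_2u_0$. Their quadratures

$$
s_a=a^*(F_au_0)+a(F_au_0),\qquad a=1,2,
$$

commute. Every state on $\mathcal F$ thus defines a random vector $\mathbf s=(s_1,s_2,0)$, whose expectation we denote by $\mathbb E$.

**Theorem 2.** *Start from $\psi_N[\xi]$ with any normalized $\xi\in\mathcal F$, or from a fixed mixture of such states. Put $\theta=\kappa t/\sqrt N$. For every $r$, the exact evolution satisfies*

$$
\gamma^{(r)}(t)\longrightarrow\mathbb E\,\big|(\phi\mathbf n_\theta)^{\otimes r}\big\rangle\big\langle(\phi\mathbf n_\theta)^{\otimes r}\big|,\qquad
\mathbf n_\theta=\cos(\theta|\mathbf s|)\,\mathbf e_3+\sin(\theta|\mathbf s|)\frac{\mathbf s\times\mathbf e_3}{|\mathbf s|}, \tag{26}
$$

*in trace norm as $N\to\infty$, uniformly for bounded $\theta$. For every $\theta\ne0$, the limit of $\gamma^{(1)}$ has exactly three nonzero eigenvalues. Its $m_F=0$ fraction tends to $1/2$ as $\theta\to\infty$.*

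*Proof.* By Proposition 3 and Theorem 1, we may replace $H$ by $H_{\rm rot}$. This replacement is uniform for $|t|\le t_N$ whenever $t_N=o(N)$. By linearity and density, we may also assume that $\xi$ contains at most $n_*$ atoms. Then

$$
\psi_N[\xi]=u_0^{\otimes r}\otimes\psi_{N-r}[\xi]+O(N^{-1/2}).
$$

Split $\mathbf S=\mathbf S_r+\mathbf S'$ between the first $r$ atoms and the rest. The operators $\mathbf S_r^2$, $\mathbf S'^2$, and $\mathbf S_r\cdot\mathbf S'$ commute. The first contributes $O(t/N)$, and the second drops out of the partial trace. It remains to apply $\exp(-i\theta\,\mathbf S_r\cdot\mathbf S'/\sqrt N)$.

In the representation (19), $\mathbf S'/\sqrt N$ converges to $\mathbf s$ on vectors with finitely many atoms. Each component adds at most one excited atom, and has norm at most $C\sqrt{n+1}$ on vectors with at most $n$ of them. The exponential series is therefore dominated by the convergent series

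$$
\sum_l\frac{(Cr|\theta|)^l}{l!}\sqrt{\frac{(n_*+l)!}{n_*!}} .
$$

Its limit is $e^{-i\theta\,\mathbf S_r\cdot\mathbf s}(u_0^{\otimes r}\otimes\xi)$. Since $e^{-i\theta\,\mathbf s\cdot\mathbf F}\mathbf e_3=\mathbf n_\theta$, tracing over $\mathcal F$ gives (26).

The variables $s_1,s_2$ are the positions of two oscillators, so they have a joint probability density. For real $\mathbf b\ne0$ and $\theta\ne0$, the function $\mathbf b\cdot\mathbf n_\theta$ is real analytic in $\mathbf s$ and not identically zero. Hence $\mathbb E\,\mathbf n_\theta\mathbf n_\theta^T$ is positive definite. Finally, $\mathbb E\cos^2(\theta|\mathbf s|)\to1/2$ by the Riemann-Lebesgue lemma. ∎

### C. Seeds and late times

Let $n_0$ and $n_{\pm1}$ be the limiting fractions in the magnetic sublevels. If $\mathbb E|\mathbf s|^2<\infty$, Eq. (26) gives

$$
n_{\pm1}=\tfrac12\,\mathbb E\sin^2(\theta|\mathbf s|)=\tfrac12\theta^2\,\mathbb E|\mathbf s|^2+o(\theta^2).
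$$

For $N_{\rm ex}$ incoherent atoms in each zero mode, $\mathbb E|\mathbf s|^2=2(2N_{\rm ex}+1)$. The leading term is then the growth law of Ref. [4], with $\kappa$ as the spin interaction energy. Excitations initially in other modes have no further effect on (26).

If the two modes are thermal, $s_1$ and $s_2$ are independent centered Gaussians of variance $\nu=2N_{\rm ex}+1$. A radial integration by parts gives

$$
n_0=1-\tau D(\tau),\qquad n_{\pm1}=\tfrac12\tau D(\tau),\qquad \tau=\sqrt{\frac{2\nu}N}\,\kappa t, \tag{27}
$$

where $D(\tau)=\int_0^\infty e^{-x^2}\sin(2\tau x)\,dx$ is the Dawson function. This functional form is known from the SMA [8]. Theorem 2 establishes it for the full Hamiltonian and fixes its time scale.

For the unseeded state $u_0^{\otimes N}$, the convergence to (27) is uniform on $|t|\le t_N$ for every $t_N=o(N)$. To see this, take $r=1$ in the proof above. The spin $S$ of the other $n=N-1$ atoms has weights $\pi_S$ given by the Legendre expansion $x^n=\sum_S\pi_SP_S(x)$. For $S$ of the same parity as $n$, they obey

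$$
\pi_S\le\frac{2S+1}{n+1},\qquad \frac{\pi_{S+2}}{\pi_S}=\frac{2S+5}{2S+1}\,\frac{n-S}{n+S+3}.
$$

The weights are thus unimodal, with a peak at $S=O(\sqrt N)$ of height $O(N^{-1/2})$. Adding the spin of the first atom, we find that the $m_F=0$ fraction under $H_{\rm rot}$ is

$$
\sum_S\pi_S\Big[1-\frac{4S(S+1)}{(2S+1)^2}\sin^2\frac{(2S+1)\kappa t}{2N}\Big].
$$

Summation by parts shows that this equals $\frac12+O(N^{-1/2}+\sqrt N/|t|)$ for $|t|\le t_N$. Since $\tau D(\tau)\to1/2$, uniformity follows. In particular, the exact gas stays fragmented with fractions $(\frac14,\frac12,\frac14)$ throughout $\sqrt N\ll t\ll N$.

### D. Effect of the trap and of the preparation

In our units, the single-mode rate used for traps in Ref. [4] is $\kappa_{\rm SMA}=c_1\int\phi^4=\frac12\langle\phi,L\phi\rangle$. Cauchy-Schwarz gives

$$
\frac{\kappa}{\kappa_{\rm SMA}}=\frac1{\langle\phi,L\phi\rangle\langle\phi,L^{-1}\phi\rangle}\le1. \tag{28}
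$$

Equality requires $L\phi=2c_1\phi^3$ to be proportional to $\phi$. It therefore holds on the torus and fails in every harmonic trap. Physically, fragmentation is slow compared with spin waves, so the director responds to the magnetization profile of lowest energy. The analogous role of chemical-potential derivatives is familiar in phase diffusion and two-component spin squeezing [2,19].

The size of the correction can be estimated in the Thomas-Fermi approximation. If both healing lengths are negligible, one sets $L\simeq2c_1\phi^2$ inside a cloud of volume $\Omega_{\rm TF}$. Then $\kappa\simeq c_1/\Omega_{\rm TF}$, whereas $\kappa_{\rm SMA}\simeq10c_1/(7\Omega_{\rm TF})$. Within this approximation, the fragmentation time is longer by a factor $10/7$. For other parameters, Eq. (3) requires the solution of one linear equation.

Reference [4] also proposes preparing the seed at a quadratic Zeeman energy $q>0$ and then quenching $q$ to zero. On the torus, model this preparation by the Bogoliubov thermal state at temperature $T_0$, with $k_B=1$. Each zero mode has the Hamiltonian $q\,a^*a+\frac{c_1}2(a+a^*)^2$. Equation (27) then holds with

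$$
\nu=\sqrt{\frac q{q+2c_1}}\,\coth\frac{\sqrt{q(q+2c_1)}}{2T_0}.
$$

As $q\to0$, this variance tends to $T_0/c_1$, although the number of thermal magnons diverges. The speed-up obtainable by lowering $q$ is thus bounded. At $T_0=0$, lowering $q$ slows fragmentation, because it squeezes the transverse spin.

## V. Conclusion

We have derived the fragmentation of a polar condensate from the many-body Schrödinger equation in the GP limit. For $|t|\ll N$ the gas behaves as a rotor with moment of inertia $N/\kappa$. The algebraic magnon growth of Ref. [4] is the initial stage of the law (26), which also gives the saturation and all fixed-order correlations. In a harmonic trap the rate is strictly below its single-mode value.

The error bound does not reach the revivals predicted by the SMA at $t\sim N$ [6,7]. We have also not treated the thermodynamic limit at fixed density, or a thermal cloud containing a finite fraction of the atoms.
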